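\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\SM}{\mathbf{S}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SW}{\operatorname{Wg}^{\mathbf{S}}}
\newcommand{\HN}[3]{\vec{H}^t_{#1,#2}(#3)}
\newcommand{\zb}{\bar{z}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\noindent\textbf{\large Integration on complex Grassmannians by the product rule}

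\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.} Coulter, Do and Moskovsky showed that integrals of matrix elements over the complex Grassmannian have large $N$ expansions whose coefficients are weighted counts of monotone factorisations. We prove this theorem, together with the Weingarten calculus on which it rests, in about a page. Differentiating the invariance of the measure gives a first order recursion for the moments, and a geometric series solves it. The argument needs no Schur--Weyl duality, no unitary Weingarten function and no Weingarten graph. We then derive the cut-and-join, one-point and topological recursions for the associated deformed monotone Hurwitz numbers, again without representation theory.

\medskip

\noindent\emph{2020 Mathematics Subject Classification.} 05A15, 15B52, 60B20

\bigskip \hrule

\tableofcontents

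\bigskip \hrule

\section{Introduction}

In this paper, we give an elementary proof of the theorem of Coulter, Do and Moskovsky~\cite{CDM} that relates integration on complex Grassmannians to monotone factorisations of permutations. For $1 \leq M < N$, let
\[
\SM(M,N) = \{ S \in \mathrm{Mat}_{N \times N}(\mathbb{C}) \mid S^2 = S = S^* \text{ and } \operatorname{Tr} S = M \}.
\]
This is the Grassmannian $\mathrm{Gr}(M,N)$, with each subspace represented by its orthogonal projection. All integrals below are over $\SM(M,N)$, against the probability measure $\dd S$ that is invariant under unitary conjugation. The {\em Weingarten function} of a permutation $\sigma$ in the symmetric group $\SG_k$ is
\[
\SW(\sigma) = \int S_{1,\sigma(1)} S_{2,\sigma(2)} \cdots S_{k,\sigma(k)} \, \dd S.
\]
This definition requires $k \leq N$, which we assume in all statements about $\SW$, as in~\cite{CDM}. Permutations are composed from right to left, and $\rho^\downarrow \in \SG_{k-1}$ is the restriction of a permutation $\rho \in \SG_k$ that fixes $k$.

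\begin{theoremx}[Weingarten calculus~\cite{CDM}] \label{thm:A} ~
\begin{itemize}
\item {\em Convolution formula.} For all indices $1 \leq i_1, \ldots, i_k, j_1, \ldots, j_k \leq N$,
\[
\int S_{i_1j_1} \cdots S_{i_kj_k} \, \dd S = \sum_{\sigma \in \SG_k} \delta_{i_{\sigma(1)},j_1} \cdots \delta_{i_{\sigma(k)},j_k} \SW(\sigma).
\]
\item {\em Orthogonality relations.} For $k \geq 1$ and $\sigma \in \SG_k$,
\[
N \SW(\sigma) + \sum_{a=1}^{k-1} \SW(\sigma \circ (a~k)) = M \delta_{\sigma(k),k} \SW(\sigma^\downarrow) + \sum_{a=1}^{k-1} \delta_{\sigma(a),k} \SW([\sigma \circ (a~k)]^\downarrow).
\]
\end{itemize}
\end{theoremx}

A {\em monotone factorisation} of $\sigma$ of length $r$ is an expression $\sigma = (a_1~b_1) \cdots (a_r~b_r)$ with $a_i < b_i$ and $b_1 \leq \cdots \leq b_r$. Give it the weight $t^{|\{b_1, \ldots, b_r\}|}$, and let $\vec{w}^t_r(\sigma)$ be the total weight of all such expressions. The main theorem is the following.

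\begin{theoremx}[Large $N$ expansion~\cite{CDM}] \label{thm:B}
For $\sigma \in \SG_k$ and $t = 1 - \frac{N}{M}$,
\[
\SW(\sigma) = \frac{1}{(1-t)^k} \sum_{r=0}^\infty \vec{w}^t_r(\sigma) \left( -\frac{1}{N} \right)^r.
\]
The series converges absolutely for every $N \geq k$.
\end{theoremx}

The original proof has four stages. It imports the convolution formula from the Weingarten calculus for unitary groups~\cite{CS}, deduces the orthogonality relations in two cases, iterates them along paths in a Weingarten graph in the manner of Collins and Matsumoto~\cite{CM}, and sums over the fibres of a map from paths to factorisations. Coulter and Do follow the same plan for real Grassmannians~\cite{CD}. The shortest alternative that we know how to assemble from the literature starts from the formula of Collins, Matsumoto and Saad for invariant random matrices~\cite[Theorem~3.1]{CMS}. This expresses $\SW$ as the convolution of the unitary Weingarten function with $M^{\#\mathrm{cycles}}$, and one then factorises these two functions using theorems of Novak~\cite{Novak} and Jucys~\cite{Jucys}. Both routes depend on the unitary Weingarten formula, which is obtained from Schur--Weyl duality or, as in the work of Novaes~\cite{Novaes}, from character expansions.

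We replace all of this input by the product rule. One differentiation shows that the matrices $P_k = \int S^{\otimes k} \, \dd S$ satisfy
\[
P_k \, (N + J_k) = (P_{k-1} \otimes I) \, (M + J_k), \qquad \text{where } J_k = (1~k) + \cdots + (k-1~k).
\]
The point is that this identity can be proved {\em before} one knows that $P_k$ is a linear combination of permutations. That fact, for which Schur--Weyl duality is usually invoked, then follows by dividing by $N + J_k$. The same division proves Theorems~\ref{thm:A} and~\ref{thm:B}. We use nothing about the Jucys--Murphy elements $J_k$ beyond their definition, not even that they commute.

The ingredients have precedents. Identities obtained by differentiating an invariant measure are known as Schwinger--Dyson or Ward identities. For such recursions on compact groups, see Samuel~\cite{Samuel} and Diez and Miaskiwskyi~\cite{DM}. Contracting indices with $\operatorname{Tr} S = M$ and $S^2 = S$ is also how the orthogonality relations are found in~\cite{CDM}, and the product formula~\eqref{eq:product} below is deduced from them there~\cite[Proposition~2.14]{CDM}. Reading monotone factorisations off a geometric series in the $J_k$ is an idea of Novak and Matsumoto~\cite{Novak,MN}.

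For completeness, we also prove the remaining headline theorem of~\cite{CDM}. Let $\vec{h}^t_r(\sigma)$ be the part of $\vec{w}^t_r(\sigma)$ that comes from {\em transitive} factorisations, meaning those whose factors generate a transitive subgroup of $\SG_k$. If $\sigma$ has cycle lengths $\mu_1, \ldots, \mu_n$ with sum $|\mu|$, then the {\em deformed monotone Hurwitz number} is
\[
\HN{g}{n}{\mu_1, \ldots, \mu_n} = \frac{1}{\mu_1 \cdots \mu_n} \, \vec{h}^t_{|\mu|+2g-2+n}(\sigma).
\]
Throughout, we write $R = \{2, \ldots, n\}$ and $\mu_I = (\mu_i)_{i \in I}$. Terms with negative genus or a non-positive cycle length are zero.

\begin{theoremx}[Recursions~\cite{CDM}] \label{thm:C} ~
\begin{itemize}
\item {\em Cut-and-join recursion.} The numbers other than $\HN{0}{1}{1} = 1$ are determined by
\begin{align*}
\mu_1 \HN{g}{n}{\mu_1, \mu_R} &= \sum_{i \in R} (\mu_1 + \mu_i) \HN{g}{n-1}{\mu_1 + \mu_i, \mu_{R \setminus \{i\}}} + (t-1)(\mu_1-1) \HN{g}{n}{\mu_1-1, \mu_R} \\
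&+ \sum_{\alpha+\beta=\mu_1} \alpha\beta \bigg[ \HN{g-1}{n+1}{\alpha, \beta, \mu_R} + \sum_{\substack{g_1+g_2=g \\ I_1 \sqcup I_2 = R}} \HN{g_1}{|I_1|+1}{\alpha, \mu_{I_1}} \, \HN{g_2}{|I_2|+1}{\beta, \mu_{I_2}} \bigg].
\end{align*}
\item {\em One-point recursion.} Except at the initial values $\HN{0}{1}{1} = 1$ and $\HN{0}{1}{2} = \frac{t}{2}$,
\begin{align*}
d^2 \HN{g}{1}{d} = {}& (d-1)(2d-3)(t+1) \HN{g}{1}{d-1} \\
& - (d-2)(d-3)(t-1)^2 \HN{g}{1}{d-2} + d^2 (d-1)^2 \HN{g-1}{1}{d}.
\end{align*}
\item {\em Topological recursion} (Theorem~\ref{thm:TR}). These numbers are the expansion coefficients of the correlation differentials of the spectral curve $xy^2 + (t-1)xy - y + 1 = 0$.
\end{itemize}
\end{theoremx}

The cut-and-join analysis is essentially that of Goulden, Guay-Paquet and Novak~\cite{GGN}, as it is in~\cite{CDM}. The one-point recursion was obtained in~\cite{CDM} from an algorithm of Chaudhuri and Do~\cite{ChD}; here it is one weighted sum of cut-and-join relations. The topological recursion was deduced from a general theorem of Bychkov, Dunin-Barkowski, Kazarian and Shadrin on KP tau functions~\cite{BDKS}. We derive it directly by the familiar method of loop equations, for which we claim no novelty. Do, Dyer and Mathews used this method for $t = 1$~\cite{DDM}, and Kazarian and Zograf used it for dessins d'enfant~\cite{KZ}. Chidambaram, Do\l\k{e}ga and Osuga treat rationally weighted Hurwitz numbers through $\mathcal{W}$-algebra constraints~\cite{CDO}. We do not address the real-rootedness and interlacing conjectures of~\cite{CDM}.

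The paper is organised in three parts.
\begin{itemize}
\item In Section~\ref{sec:weingarten}, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. This section contains the whole proof of the main theorem.
\item In Section~\ref{sec:hurwitz}, we deduce the cut-and-join and one-point recursions.
\item In Section~\ref{sec:TR}, we pass from the cut-and-join recursion to the topological recursion.
\end{itemize}

\section{Weingarten calculus} \label{sec:weingarten}

\subsection{Convolution formula and orthogonality relations}

We collect the integrals of degree $k$ in the matrix $P_k = \int S^{\otimes k} \, \dd S$, with $P_0 = 1$. Its rows and columns are indexed by tuples $i, j \in \{1, \ldots, N\}^k$, and its $(i,j)$ entry is $\int S_{i_1j_1} \cdots S_{i_kj_k} \, \dd S$. The group algebra $\mathbb{C}[\SG_k]$ acts on $(\mathbb{C}^N)^{\otimes k}$ by permuting the tensor factors, so that the matrix of $\sigma$ has $(i,j)$ entry
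\begin{equation} \label{eq:action}
\delta_{i_{\sigma(1)},j_1} \cdots \delta_{i_{\sigma(k)},j_k}.
\end{equation}
In particular, multiplying a matrix on the right by $(a~k)$ exchanges the column indices $j_a$ and $j_k$. Write $J_b = \sum_{a<b} (a~b)$, so that $J_1 = 0$, and let $I$ be the $N \times N$ identity matrix.

\begin{lemma} \label{lem:key}
For $k \geq 1$, we have $P_k \, (N + J_k) = (P_{k-1} \otimes I) \, (M + J_k)$.
\end{lemma}

\begin{proof}
If $X$ is skew-Hermitian, then $S \mapsto e^{\varepsilon X} S e^{-\varepsilon X}$ preserves $\dd S$. Differentiating at $\varepsilon = 0$ gives
\[
\sum_{a=1}^k \int S_{i_1j_1} \cdots (XS)_{i_aj_a} \cdots S_{i_kj_k} \, \dd S = \sum_{a=1}^k \int S_{i_1j_1} \cdots (SX)_{i_aj_a} \cdots S_{i_kj_k} \, \dd S.
\]
Both sides are complex linear in $X$, so this holds for every matrix $X$. Apply it with row indices $(i_1, \ldots, i_{k-1}, p)$ and with $X$ the matrix unit whose $1$ is in position $(p, i_k)$. Thus $(XS)_{uv} = \delta_{up} S_{i_kv}$ and $(SX)_{uv} = S_{up} \delta_{i_kv}$. Now sum over $p$. In the $a$th term, only the factors in positions $a$ and $k$ are affected. Since $S^2 = S$ and $\operatorname{Tr} S = M$, they become the following.
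\begin{center}
\begin{tabular}{ccc} \toprule
 & left side & right side \\ \midrule
$a = k$ & $\sum_p \delta_{pp} S_{i_kj_k} = N S_{i_kj_k}$ & $\sum_p S_{pp} \delta_{i_kj_k} = M \delta_{i_kj_k}$ \\[4pt]
$a < k$ & $\sum_p \delta_{i_ap} S_{i_kj_a} S_{pj_k} = S_{i_aj_k} S_{i_kj_a}$ & $\sum_p S_{i_ap} \delta_{i_kj_a} S_{pj_k} = S_{i_aj_k} \delta_{i_kj_a}$ \\ \bottomrule
\end{tabular}
\end{center}
In the second row, $j_a$ and $j_k$ have been exchanged. So the two integrands are the $(i,j)$ entries of $S^{\otimes k} (N + J_k)$ and $(S^{\otimes (k-1)} \otimes I)(M + J_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $b \leq k \leq N$, the element $J_b$ is a sum of fewer than $N$ permutations. Hence $\sum_{m \geq 0} (-J_b/N)^m$ converges absolutely in $\mathbb{C}[\SG_k]$, and $N + J_b$ is invertible. By Lemma~\ref{lem:key} and induction, $P_k$ is the matrix of
\begin{equation} \label{eq:product}
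W_k = \frac{M + J_1}{N + J_1} \cdot \frac{M + J_2}{N + J_2} \cdots \frac{M + J_k}{N + J_k} \in \mathbb{C}[\SG_k].
\end{equation}
By~\eqref{eq:action}, the only permutation that contributes to the entry in row $(1, \ldots, k)$ and column $(\sigma(1), \ldots, \sigma(k))$ is $\sigma$. Therefore, the coefficient of $\sigma$ in $W_k$ is $\SW(\sigma)$. The convolution formula is now the $(i,j)$ entry of $P_k$, and the orthogonality relation is the coefficient of $\sigma$ in $W_k (N + J_k) = W_{k-1} (M + J_k)$.
\end{proof}

\subsection{Large \texorpdfstring{$N$}{N} expansion}

It remains to multiply out the product~\eqref{eq:product}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\h = -\frac{1}{N}$. Since $\frac{N}{M} = 1 - t$, we have
\[
(1-t) \, \frac{M + J_b}{N + J_b} = \frac{1 + (t-1) \h J_b}{1 - \h J_b} = 1 + t \sum_{m \geq 1} (\h J_b)^m.
\]
The right side lists each word in the transpositions $(1~b), \ldots, (b-1~b)$ once, with a factor $\h$ for each letter and a factor $t$ if the word is non-empty. A monotone factorisation is a concatenation of such words for $b = 1, \ldots, k$, in that order. Multiplying these absolutely convergent series therefore gives
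\begin{equation} \label{eq:expansion}
(1-t)^k \, W_k = \prod_{b=1}^k \frac{1 + (t-1) \h J_b}{1 - \h J_b} = \sum_{\sigma \in \SG_k} \sum_{r \geq 0} \vec{w}^t_r(\sigma) \, \h^r \, \sigma.
\end{equation}
Taking the coefficient of $\sigma$ completes the proof.
\end{proof}

\begin{example}
For $k = 2$, we have $(N + J_2)(N - J_2) = N^2 - 1$, so~\eqref{eq:product} yields
\[
\SW((1)(2)) = \frac{M(MN-1)}{N(N^2-1)} \qquad \text{and} \qquad \SW((1~2)) = \frac{M(N-M)}{N(N^2-1)} = \frac{t \, (\h + \h^3 + \h^5 + \cdots)}{(1-t)^2}.
\]
The last series records one factorisation of $(1~2)$ of each odd length, with weight $t$.
\end{example}

\section{Deformed monotone Hurwitz numbers} \label{sec:hurwitz}

\subsection{Cut-and-join recursion}

In this section, $t$ and $\h$ are indeterminates, and the second equality of~\eqref{eq:expansion} is read as an identity of formal series. Set
\[
s = t - 1, \qquad w(\sigma) = \sum_{r \geq 0} \vec{w}^t_r(\sigma) \, \h^r, \qquad h(\sigma) = \sum_{r \geq 0} \vec{h}^t_r(\sigma) \, \h^r.
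\]
Conjugating $S$ by permutation matrices shows that $\SW(\sigma)$ depends only on the cycle type of $\sigma$. For each rational $t < 0$, Theorem~\ref{thm:B} applies to infinitely many $N$, so the polynomials $\vec{w}^t_r(\sigma)$ also depend only on the cycle type. We may thus write $w(\mu_1, \ldots, \mu_n)$, which is symmetric in its arguments, with $w(\,) = 1$.

\begin{lemma}
For $\mu_1, \ldots, \mu_n \geq 1$,
\begin{equation} \label{eq:linear}
w(\mu_1, \mu_R) = \delta_{\mu_1,1} w(\mu_R) + \h \bigg[ \sum_{i \in R} \mu_i \, w(\mu_1 + \mu_i, \mu_{R \setminus \{i\}}) + s \, w(\mu_1 - 1, \mu_R) + \sum_{\alpha+\beta=\mu_1} w(\alpha, \beta, \mu_R) \bigg].
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:expansion}, the series $V_k = \sum_{\sigma \in \SG_k} w(\sigma) \, \sigma$ satisfies $V_k = V_{k-1} + \h V_k J_k + s \h V_{k-1} J_k$. Take the coefficient of a permutation $\sigma$ of cycle type $\mu$ whose first cycle contains $k$. The term $V_{k-1}$ contributes $\delta_{\mu_1,1} w(\mu_R)$.

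If $a$ lies in the $i$th cycle for some $i \in R$, then passing from $\sigma$ to $\sigma \circ (a~k)$ joins that cycle to the first. As $a \neq k$ runs over the first cycle, that cycle is cut into lengths $(\alpha, \beta)$, once for each solution of $\alpha + \beta = \mu_1$. So $V_k J_k$ contributes the two sums. Finally, $\sigma \circ (a~k)$ fixes $k$ only if $\sigma(a) = k$, and then $k$ has been deleted from its cycle. So $V_{k-1} J_k$ contributes $w(\mu_1 - 1, \mu_R)$.
\end{proof}

\begin{proof}[Proof of the cut-and-join recursion]
A monotone factorisation restricts to a transitive one on each orbit of the group that it generates. Conversely, monotone factorisations on disjoint sets can be merged monotonically in exactly one way, with lengths adding and weights multiplying. Hence $w(\sigma) = \sum_\pi \prod_{B \in \pi} h(\sigma|_B)$, where $\pi$ runs over set partitions of the cycles of $\sigma$. By induction, $h$ depends only on cycle type. Singling out the blocks that contain one or two chosen cycles gives
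\begin{align*}
w(\alpha, \mu_R) &= \sum_{I \subseteq R} h(\alpha, \mu_I) \, w(\mu_{R \setminus I}), \\
w(\alpha, \beta, \mu_R) &= \sum_{I \subseteq R} \bigg[ h(\alpha, \beta, \mu_I) + \sum_{I_1 \sqcup I_2 = I} h(\alpha, \mu_{I_1}) \, h(\beta, \mu_{I_2}) \bigg] w(\mu_{R \setminus I}).
\end{align*}
With these substitutions,~\eqref{eq:linear} becomes $\sum_{I \subseteq R} E(I) \, w(\mu_{R \setminus I}) = 0$, where
\begin{align*}
E(I) = {}& h(\mu_1, \mu_I) - \delta_{\mu_1,1} \delta_{I,\varnothing} - \h \sum_{i \in I} \mu_i \, h(\mu_1 + \mu_i, \mu_{I \setminus \{i\}}) - s \h \, h(\mu_1 - 1, \mu_I) \\
& - \h \sum_{\alpha+\beta=\mu_1} \bigg[ h(\alpha, \beta, \mu_I) + \sum_{I_1 \sqcup I_2 = I} h(\alpha, \mu_{I_1}) \, h(\beta, \mu_{I_2}) \bigg].
\end{align*}
Induction on $|R|$ gives $E(R) = 0$. This equation determines the coefficient of $\h^r$ in $h(\mu)$ from coefficients of lower powers of $\h$. Induction on $r$ shows that the coefficient vanishes unless $r = |\mu| + 2g - 2 + n$ for an integer $g \geq 0$. Extracting it from $E(R) = 0$ and dividing by $\mu_2 \cdots \mu_n$ gives the recursion.
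\end{proof}

\subsection{One-point recursion}

Equation~\eqref{eq:linear} relates one cycle to two, and two cycles to three. To close the system, we choose a linear weight that makes the terms with three cycles cancel.

\begin{proof}[Proof of the one-point recursion]
For $d \leq 2$, the claim follows from $\HN{g}{1}{1} = \delta_{g,0}$ and $\HN{g}{1}{2} = \frac{t}{2}$, so let $d \geq 3$. Put $v(m) = \sum_{\alpha+\beta=m} w(\alpha, \beta)$. For $m \geq 2$ and $\alpha + \beta = d$, equation~\eqref{eq:linear} gives
\begin{align}
\h \, v(m) &= w(m) - s \h \, w(m-1), \label{eq:one} \\
w(\alpha, \beta) &= \delta_{\alpha,1} w(d-1) + \h \beta \, w(d) + s \h \, w(\alpha - 1, \beta) + \h \sum_{\gamma+\gamma'=\alpha} w(\gamma, \gamma', \beta). \label{eq:two}
\end{align}
Multiply~\eqref{eq:two} by $4d - 6\alpha$ and sum over $\alpha + \beta = d$. By the symmetry of $w$, we may replace $\alpha$ in this weight by $\frac{d}{2}$ on the left side, by $\frac{d+1}{2}$ in the third term on the right, and by $\frac{2d}{3}$ in the last term, which therefore vanishes. As $\sum_{\alpha+\beta=d} (4d - 6\alpha) \beta = d(d-1)^2$, we obtain
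\[
d \, v(d) = (4d-6) \, w(d-1) + d(d-1)^2 \h \, w(d) + (d-3) s \h \, v(d-1).
\]
Eliminating $v$ by~\eqref{eq:one} leaves
\[
d \, w(d) = (2d-3)(t+1) \h \, w(d-1) - (d-3)(t-1)^2 \h^2 \, w(d-2) + d(d-1)^2 \h^2 \, w(d).
\]
Every factorisation of a full cycle is transitive, so $w(d) = d \sum_{g \geq 0} \HN{g}{1}{d} \, \h^{d+2g-1}$. Comparing coefficients proves the claim.
\end{proof}

\section{Topological recursion} \label{sec:TR}

Fix a complex number $t \neq 0$ and keep the notation $s = t - 1$.\footnote{At $t = 0$, the parametrisation below degenerates to $x = z$ and $y = 1$. The only non-zero Hurwitz number is then $\HN{0}{1}{1}$, and Theorem~\ref{thm:TR} holds trivially because $\dd x$ has no zeros.} The curve $xy^2 + sxy - y + 1 = 0$ is parametrised by
\[
x(z) = \frac{z(1-z)}{1+sz}, \qquad y(z) = \frac{1+sz}{1-z} = \frac{z}{x(z)}.
\]
The map $x$ has degree two, and its sheets are exchanged by $z \mapsto \zb = \frac{1-z}{1+sz}$. (The bar does not denote complex conjugation.) Writing $x = x(z)$, one checks that
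\begin{gather}
(\zeta - z)(\zeta - \zb) = \zeta^2 - (1 - sx) \zeta + x = (1 + s\zeta)(x - x(\zeta)), \label{eq:quadratic} \\
(z - \zb)^2 = (1 - sx)^2 - 4x, \qquad (1+sz)(1+s\zb) = t, \qquad (1+sz) \, \dd x = (\zb - z) \, \dd z. \label{eq:curve}
\end{gather}
The set $A$ of zeros of $\dd x$ consists of the finite points with $z = \zb$. At these points, $x = z^2$ is finite and non-zero.

The topological recursion~\cite{EO} starts from $\omega_{0,1} = y \, \dd x$ and $\omega_{0,2} = \frac{\dd z_1 \, \dd z_2}{(z_1 - z_2)^2}$. For $2g - 2 + n > 0$, it defines
\[
\omega_{g,n}(z_1, z_R) = \sum_{\alpha \in A} \Res_{z = \alpha} K(z_1, z) \bigg[ \omega_{g-1,n+1}(z, \zb, z_R) + \sum^\circ_{\substack{g_1+g_2=g \\ I_1 \sqcup I_2 = R}} \omega_{g_1,|I_1|+1}(z, z_{I_1}) \, \omega_{g_2,|I_2|+1}(\zb, z_{I_2}) \bigg].
\]
Here, $\circ$ excludes terms with a factor of type $(0,1)$, and the kernel is\footnote{Some authors use the opposite sign, which multiplies $\omega_{g,n}$ by $(-1)^n$ for $2g-2+n > 0$.}
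\[
K(z_1, z) = \frac{\int_{\zb}^z \omega_{0,2}(z_1, \cdot)}{2 \, (\omega_{0,1}(z) - \omega_{0,1}(\zb))} = \frac{\dd z_1}{2 (z_1 - z)(z_1 - \zb)} \, \frac{x}{\dd x}.
\]
With $x_i = x(z_i)$, we store the Hurwitz numbers in the symmetric formal power series
\[
F_{g,n}(z_1, \ldots, z_n) = \sum_{\mu_1, \ldots, \mu_n \geq 1} \HN{g}{n}{\mu_1, \ldots, \mu_n} \prod_{i=1}^n \mu_i x_i^{\mu_i},
\]
and we set $G_{g,n} = F_{g,n} + \delta_{g,0} \delta_{n,2} \frac{x_1 x_2}{(x_1 - x_2)^2}$.

\begin{theorem} \label{thm:TR}
For all $g \geq 0$ and $n \geq 1$, we have $\omega_{g,n} = G_{g,n} \prod_{i=1}^n \frac{\dd x_i}{x_i}$.
\end{theorem}

\begin{proof}
Multiply the cut-and-join recursion by $x^{\mu_1} \prod_{i \in R} \mu_i x_i^{\mu_i}$ and sum over $\mu$. Since the sum of $x^a x_i^b$ over positive $a, b$ with $a + b = m$ is $\frac{x_i x^m - x x_i^m}{x - x_i}$, the result is
\begin{multline} \label{eq:loop}
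(1 - sx) F_{g,n}(z, z_R) = \delta_{g,0} \delta_{n,1} x + \sum_{i \in R} x_i \frac{\partial}{\partial x_i} \frac{x_i F_{g,n-1}(z, z_{R \setminus \{i\}}) - x F_{g,n-1}(z_R)}{x - x_i} \\
+ F_{g-1,n+1}(z, z, z_R) + \sum_{\substack{g_1+g_2=g \\ I_1 \sqcup I_2 = R}} F_{g_1,|I_1|+1}(z, z_{I_1}) \, F_{g_2,|I_2|+1}(z, z_{I_2}).
\end{multline}

{\em Step 1. The base cases.} For $(g,n) = (0,1)$, equations~\eqref{eq:loop} and~\eqref{eq:quadratic} give $(F_{0,1} - z)(F_{0,1} - \zb) = 0$. As $F_{0,1}$ has no constant term, $F_{0,1} = z = xy$, as required. In all other cases, we move the two terms of the last sum that contain $F_{0,1}$ to the left of~\eqref{eq:loop}. The coefficient of $F_{g,n}$ there becomes $1 - sx - 2z = \zb - z$.

For $(g,n) = (0,2)$, we use~\eqref{eq:quadratic} with $\zeta = z_2$ to obtain
\[
(\zb - z) F_{0,2}(z, z_2) = x_2 \frac{\partial}{\partial x_2} \bigg[ \frac{x(1 + sz_2)}{\zb - z_2} - z \bigg] = \frac{x x_2 (1 + s\zb)}{(\zb - z_2)^2} \, \frac{\dd z_2}{\dd x_2}.
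\]
By~\eqref{eq:curve}, we have $(1 + s\zb) \, \dd x = (z - \zb) \, \dd \zb$, so $F_{0,2}(z, z_2) \frac{\dd x \, \dd x_2}{x x_2} = -\omega_{0,2}(\zb, z_2)$. Taking the logarithm of~\eqref{eq:quadratic} and differentiating in both $z$ and $\zeta = z_2$ gives
\[
\omega_{0,2}(z, z_2) + \omega_{0,2}(\zb, z_2) = \frac{\dd x \, \dd x_2}{(x - x_2)^2}.
\]
This proves the case $(0,2)$, along with the identity
\begin{equation} \label{eq:odd}
G_{g,n}(\zb, z_R) = -F_{g,n}(z, z_R)
\end{equation}
in that case. We also record that $G_{0,2}(z, \zb) = -t x^2 / (z - \zb)^4$, by~\eqref{eq:curve}.

For $2g - 2 + n > 0$, we argue by induction on this quantity. We include in the induction the identity~\eqref{eq:odd} and the statement that $F_{g,n} \prod \frac{\dd x_i}{x_i}$ is rational, with poles only where some $z_i$ lies in $A$.

{\em Step 2. Exchanging the sheets.} Define
\begin{align*}
Q &= G_{g-1,n+1}(z, \zb, z_R) + \sum^\circ_{\substack{g_1+g_2=g \\ I_1 \sqcup I_2 = R}} G_{g_1,|I_1|+1}(z, z_{I_1}) \, G_{g_2,|I_2|+1}(\zb, z_{I_2}), \\
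T &= \sum_{i \in R} x_i \frac{\partial}{\partial x_i} \frac{x F_{g,n-1}(z_R)}{x - x_i}.
\end{align*}
Since $x_i \frac{\partial}{\partial x_i} \frac{x_i}{x - x_i} = G_{0,2}(z, z_i) - F_{0,2}(z, z_i)$, the earlier cases of~\eqref{eq:odd} turn~\eqref{eq:loop} into
\begin{equation} \label{eq:solved}
F_{g,n}(z, z_R) = \frac{Q + T}{z - \zb}.
\end{equation}
Both $Q$ and $T$ are rational and invariant under $z \mapsto \zb$. Hence $F_{g,n}$ is rational and satisfies~\eqref{eq:odd}.

{\em Step 3. The poles.} By symmetry, it suffices to fix generic $z_R$ and to show that $\eta(z) = F_{g,n}(z, z_R) \frac{\dd x}{x}$ has no poles outside $A$. By the inductive hypothesis and the formula for $G_{0,2}(z, \zb)$, the function $Q + T$ is finite on $\mathbb{CP}^1 \setminus A$, except possibly at the points $z_i$ and $\zb_i$. By~\eqref{eq:curve}, the factor $\frac{1}{z - \zb}$ is finite outside $A$ and vanishes where $x = \infty$, so it cancels the simple poles of $\frac{\dd x}{x}$ there. This leaves $z = 0$, $z = z_i$ and their images under $z \mapsto \zb$. There is no pole at $z = 0$ or $z = z_i$, because $F_{g,n}/x$ is a formal power series in $z$ and $z_R$. There is none at their images, because $\eta(\zb) = -\eta(z)$.

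{\em Step 4. The residues.} The residue theorem, the relation $\eta(\zb) = -\eta(z)$ and equation~\eqref{eq:solved} give, in turn,
\begin{align*}
\eta(z_1) = \sum_{\alpha \in A} \Res_{z = \alpha} \frac{\dd z_1}{z_1 - z} \, \eta(z) &= \sum_{\alpha \in A} \Res_{z = \alpha} \frac{1}{2} \bigg( \frac{\dd z_1}{z_1 - z} - \frac{\dd z_1}{z_1 - \zb} \bigg) \eta(z) \\
&= \sum_{\alpha \in A} \Res_{z = \alpha} K(z_1, z) \, (Q + T) \bigg( \frac{\dd x}{x} \bigg)^2.
\end{align*}
The part containing $T$ is holomorphic at each $\alpha \in A$, so it contributes nothing. After multiplication by $\prod_{i \in R} \frac{\dd x_i}{x_i}$, the part containing $Q$ is the definition of $\omega_{g,n}$, by the inductive hypothesis.
\end{proof}

\begin{example}
For $(g,n) = (1,1)$, we have $T = 0$ and $Q = G_{0,2}(z, \zb)$. Equation~\eqref{eq:solved} then gives
\[
F_{1,1} = \frac{t x^2}{\big( 1 - 2(t+1) x + (t-1)^2 x^2 \big)^{5/2}} = t x^2 + (5t^2 + 5t) \, x^3 + (15t^3 + 40t^2 + 15t) \, x^4 + \cdots,
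\]
in agreement with the table in~\cite[Appendix~A]{CDM}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type. arXiv:2012.14723.

\bibitem{ChD} A.~Chaudhuri and N.~Do. Generalisations of the Harer--Zagier recursion for 1-point functions. arXiv:1812.11885.

\bibitem{CDO} N.~K.~Chidambaram, M.~Do\l\k{e}ga and K.~Osuga. $b$-Hurwitz numbers from Whittaker vectors for $\mathcal{W}$-algebras. arXiv:2401.12814.

\bibitem{CM} B.~Collins and S.~Matsumoto. Weingarten calculus via orthogonality relations: new applications. arXiv:1701.04493.

\bibitem{CMS} B.~Collins, S.~Matsumoto and N.~Saad. Integration of invariant matrices and application to statistics. arXiv:1205.0956.

\bibitem{CS} B.~Collins and P.~\'{S}niady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. {\em Comm. Math. Phys.}, 264(3):773--795, 2006.

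\bibitem{CD} X.~Coulter and N.~Do. From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys--Murphy elements. arXiv:2506.04002.

\bibitem{CDM} X.~Coulter, N.~Do and E.~Moskovsky. Integration on complex Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena. arXiv:2308.04015.

\bibitem{DM} T.~Diez and L.~Miaskiwskyi. Expectation values of polynomials and moments on general compact Lie groups. arXiv:2203.11607.

\bibitem{DDM} N.~Do, A.~Dyer and D.~V.~Mathews. Topological recursion and a quantum curve for monotone Hurwitz numbers. arXiv:1408.3992.

\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. {\em Commun. Number Theory Phys.}, 1(2):347--452, 2007.

\bibitem{GGN} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak. Monotone Hurwitz numbers in genus zero. arXiv:1204.2618.

\bibitem{Jucys} A.-A.~A.~Jucys. Symmetric polynomials and the center of the symmetric group ring. {\em Rep. Math. Phys.}, 5(1):107--112, 1974.

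\bibitem{KZ} M.~Kazarian and P.~Zograf. Virasoro constraints and topological recursion for Grothendieck's dessin counting. arXiv:1406.5976.

\bibitem{MN} S.~Matsumoto and J.~Novak. Jucys--Murphy elements and unitary matrix integrals. {\em Int. Math. Res. Not. IMRN}, (2):362--397, 2013.

\bibitem{Novaes} M.~Novaes. Elementary derivation of Weingarten functions of classical Lie groups. arXiv:1406.2182.

\bibitem{Novak} J.~Novak. Jucys--Murphy elements and the unitary Weingarten function. {\em Banach Center Publ.}, 89:231--235, 2010.

\bibitem{Samuel} S.~Samuel. $U(N)$ integrals, $1/N$, and the De Wit--'t Hooft anomalies. {\em J. Math. Phys.}, 21(12):2695--2703, 1980.

\end{thebibliography}

\end{document}
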